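# The distribution of randomised benchmarking outcomes under arbitrary temporally correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomised benchmarking (RB) produces a distribution of survival probabilities over gate sequences, and its shape carries information that the mean decay omits. Existing theory for correlated noise approximates this distribution by a gamma law, for one qubit and to first order in the accumulated error. Here we determine the distribution without expanding in the accumulated error, in any dimension, for weak gate-dependent noise with arbitrary classical or quantum memory. We prove that it is described by an explicit diffusion, with a dimension-independent error bound. At small accumulated error the infidelity is a sum of gamma variables weighted by the eigenvalues of an error correlation matrix, and is gamma distributed only if the nonzero eigenvalues coincide. For classical noise we obtain the variance in closed form and show that it vanishes if and only if this matrix vanishes in Hilbert–Schmidt norm. For quasi-static noise with $m$ parameters we find a further regime at large sequence length $J$. The distribution becomes Gaussian, with a width $\propto J^{-m/4}$ that exceeds the mean signal.

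---

RB estimates gate quality from the average survival probability of random sequences that ideally implement the identity [1, 2]. When the noise is correlated in time, different sequences can perform very differently. Ball *et al.* [3] explained this through a random walk of Pauli errors and derived gamma distributions for the infidelity. Mavadia *et al.* [4] observed the predicted skewed distribution in a trapped ion, and Edmunds *et al.* [5] developed its leading-order variance into a diagnostic.

This description has three gaps. It requires a small accumulated error, a restriction to which Ref. [4] attributes part of its disagreement with experiment. For coloured noise, the gamma form is an approximation with no error bound. Finally, Ref. [4] leaves open whether the observed signatures are specific to temporal correlations.

Later non-perturbative work on correlated noise has concentrated on the *mean*. Its decay has been calculated for classical noise [6, 7], including finite-duration gates [8], and for quantum environments [9, 10]. The mean can be entirely blind to correlations [10, 11], and modified sequences have been proposed to recover them [12]. For Markovian, gate-independent noise, the variance has been calculated and bounded using two copies of the system [13, 14]. Closest in method to our work, Hillier, Arenz and Burgarth [15] constructed a diffusion limit for random dynamical decoupling with ideal instantaneous pulses, and expressed its moments as matrix exponentials.

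In this work we address all three gaps for the unmodified RB protocol. We first bound the distance between the RB distribution and a diffusion law at finite noise strength. We then evaluate that law at short, intermediate and long sequence lengths. All results are analytic, and proofs appear in the *Methods*.

## Results

### Mapping noise to error in a random sequence

Consider a $d$-level system and a finite group $\mathsf G$ of gates that forms a unitary 2-design, such as the Clifford group. A sequence consists of independent uniform gates $C_1,\dots,C_J$, followed by the gate $C_{J+1}$ that inverts their product. We write $\mathbb E$ and $\mathbb V$ for the mean and variance over sequences, and $\mathbb E_C$ for the mean over one gate.

Brackets $\langle\cdot\rangle$ denote an average over a classical noise realisation $\xi$, which is independent of the sequence and has an arbitrary distribution. The system may also couple to a finite-dimensional quantum environment, whose free evolution is absorbed in an interaction picture. Gate $l$ is implemented as

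$$
C_l\exp[-iH_l(C_l)-ih_l(C_l)],\qquad \mathrm{tr}_{\rm sys}H_l(C)=0. \tag{1}
$$

The Hermitian operators $H_l(C)$ and $h_l(C)$ act on system and environment, and may depend in any way on $l$, $C$ and $\xi$. For a physical pulse, $H$ is the first Magnus term and $h$ is the remainder. We assume only that, in operator norm,

$$
\|H_l(C)\|\le\epsilon_l(\xi),\qquad \|h_l(C)\|\le\epsilon_l(\xi)^2,\qquad \langle\epsilon_l^8\rangle\le\epsilon^8\le1 . \tag{2}
$$

The noise need not be Gaussian or stationary. Relaxation is included by supplying a fresh ancilla for each gate. The average may also run over a finite stored list of realisations, as in Ref. [4].

Let $U$ be the product of the noisy gates, $\rho$ the initial state, and $0\le M\le1$ the measurement operator for survival. We seek the distribution over sequences of

$$
\mathcal I=\big\langle \mathrm{tr}[(1-M)U\rho U^\dagger]\big\rangle . \tag{3}
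$$

We call state preparation and measurement (SPAM) ideal if $\rho=|0\rangle\langle0|\otimes\rho_{\rm env}$ and $M=|0\rangle\langle0|\otimes1$.

With gate-dependent errors, consecutive steps of the Pauli walk are correlated. We remove this correlation by defining the *centred error*

$$
\hat H_l(C)=H_l(C)-A_l+C^\dagger A_{l+1}C,\qquad A_l=\mathbb E_CH_l(C). \tag{4}
$$

It satisfies $\mathbb E_C\hat H_l=0$. It is also unchanged by the first-order gauge transformations $H_l\to H_l+C^\dagger Z_{l+1}C-Z_l$ with $\mathrm{tr}_{\rm sys}Z_l=0$. Equation (4) is a time-dependent form of the "error between gates" known from the theory of the mean [16, 17].

Choose traceless Hermitian matrices $\sigma_a$, $a=1,\dots,d^2-1$, with $\mathrm{tr}\,\sigma_a\sigma_b=d\,\delta_{ab}$. Define environment operators $v_\mu$, labelled by $\mu=(l,b,C)$ with $l\le J$, and the *error correlation matrix* $\Gamma$ by

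$$
\hat H_l(C)=\frac{\sqrt{(d^2-1)|\mathsf G|}}{d}\sum_b\sigma_b\otimes v_{(l,b,C)},\qquad
\Gamma_{\mu\nu}=\langle\mathrm{tr}(\rho\,v_\mu v_\nu)\rangle . \tag{5}
$$

The matrix $\Gamma$ is positive semidefinite, with eigenvalues $\lambda_k$. For example, if a qubit suffers the error $e^{-i\delta_l\sigma_z}$ after gate $l$, the nonzero $\lambda_k$ are those of the matrix $\frac43\langle\delta_l\delta_{l'}\rangle$.

### A diffusion law for RB outcomes

Let $B_{a\mu}$ be independent standard Brownian motions, shared by all noise realisations. They represent the randomness of the sequence. Starting from $W(0)=1$, define a unitary process on each interval $s\in[l-1,l]$ by the Stratonovich equation

$$
dW=-i\Big[\frac1d\sum_{a}\sum_{\mu\in l}\sigma_a\otimes v_\mu\circ dB_{a\mu}+\Lambda_l\,ds\Big]W . \tag{6}
$$

Here $\mu\in l$ runs over the labels of gate $l$, and

$$
\Lambda_l=\frac1d\,\mathbb E_C\,\mathrm{tr}_{\rm sys}\Big(h_l(C)-\frac i2\big[C^\dagger A_{l+1}C,H_l(C)\big]\Big)
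$$

acts on the environment alone. For classical noise it contributes only a phase. Let $\mathcal I_*$ be Eq. (3) with $U$ replaced by $W(J)$.

We compare distributions using the class $\mathcal T$ of $C^4$ functions on $[0,\infty)$ with $|\varphi^{(k)}(x)|\le(1+x)^{-k/2}$ for $k=1,\dots,4$. Every smooth compactly supported function has a nonzero multiple in $\mathcal T$.

**Theorem 1.** *There is an absolute constant $c$ such that, for every model satisfying Eqs. (1) and (2), every $\rho$ and $M$, every scale $\tau\in[\epsilon^2,1]$ and every $\varphi\in\mathcal T$,*

$$
\big|\mathbb E\varphi(\mathcal I/\tau)-\mathbb E\varphi(\mathcal I_*/\tau)\big|\le c\left(\frac{\epsilon}{\tau^{1/2}}+\frac{J\epsilon^3}{\tau^{3/2}}\right). \tag{7}
$$

The constant is independent of both dimensions and of the memory time. At the natural scale $\tau=\min(1,J\epsilon^2)$, the error is at most $2c\max(J^{-1/2},J\epsilon^3)$. The first-order theory needs $J\epsilon^2\ll1$, whereas Theorem 1 needs only $J\epsilon^3\ll1$ and so covers the whole decay. Taking $\tau=1$ shows that the means and variances of $\mathcal I$ and $\mathcal I_*$ agree to $O(\epsilon+J\epsilon^3)$.

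### RB fidelity distributions at small accumulated error

**Theorem 2.** *Assume ideal SPAM and $\tau=J\epsilon^2\le1$. Let $\gamma_k$ be independent gamma variables of shape $d-1$ and unit scale, and put*

$$
\mathcal I_\Gamma=\frac1d\sum_k\lambda_k\gamma_k . \tag{8}
$$

*Then, for an absolute constant $c$ and all $\varphi\in\mathcal T$,*

$$
\big|\mathbb E\varphi(\mathcal I/\tau)-\mathbb E\varphi(\mathcal I_\Gamma/\tau)\big|\le c\,(J^{-1/2}+\epsilon\sqrt J).
$$

For a qubit with quasi-static dephasing of variance $\sigma^2$, there is one nonzero eigenvalue, $\frac43J\sigma^2$. We recover the gamma law of shape 1 and scale $\frac23J\sigma^2$ [4, 5].

In general,

$$
\mathbb E\,e^{-s\mathcal I_\Gamma}=\det(1+s\Gamma/d)^{-(d-1)} .
$$

The poles of this function determine the nonzero spectrum of $\Gamma$. The Laplace transform of a gamma law has a single singularity. Hence $\mathcal I_\Gamma$ is gamma distributed *if and only if the nonzero eigenvalues are equal*.

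The difference can be substantial. For equal parts of quasi-static and white qubit dephasing, $\mathcal I_\Gamma/\mathbb E\mathcal I_\Gamma$ tends to $(1+\gamma)/2$ as $J\to\infty$, where $\gamma$ is a unit exponential variable. This limit never falls below $1/2$. The gamma law with the same mean and variance does so with probability $1-\frac{19}{3}e^{-2}\approx0.14$.

### Identification of temporal correlations

From here on we assume classical noise and ideal SPAM. We use the polarisation $P=1-\frac{d}{d-1}\mathcal I$, and define $P_*$ in the same way from $\mathcal I_*$. The $v_\mu$ now form a real vector $v(\xi)$. For two independent realisations $\xi_1,\xi_2$, let

$$
\kappa_{ij}=v(\xi_i)\cdot v(\xi_j)=\frac{d}{d^2-1}\sum_{l=1}^J\mathbb E_C\,\mathrm{tr}\big[\hat H_l(C;\xi_i)\hat H_l(C;\xi_j)\big].
$$

**Theorem 3.** *For every classical noise distribution and every $J$,*

$$
\mathbb EP_*=\langle e^{-\kappa_{11}}\rangle,\qquad
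\mathbb VP_*=\big\langle e^{-\kappa_{11}-\kappa_{22}}\,g(\kappa_{12})\big\rangle, \tag{9}
$$

*where $g(x)=w_0e^{2x}+w_1e^{x}+w_2e^{-2x/d}-1$ and*

$$
w_0=\frac1{d^2-1},\qquad w_1=\frac{2(d-2)}{(d+2)(d-1)},\qquad w_2=\frac{d^3}{(d+2)(d^2-1)}.
$$

*With $\tilde\Gamma=\langle e^{-|v|^2}vv^T\rangle$,*

$$
\mathrm{tr}\,\tilde\Gamma^2\le(d-1)\,\mathbb VP_*\le\mathrm{tr}\,\Gamma^2 . \tag{10}
$$

*In particular, along any family of models with fixed $d$, $\epsilon\to0$ and $J\epsilon^2$ bounded, the variance $\mathbb VP$ of the actual RB sequences tends to zero if and only if $\mathrm{tr}\,\Gamma^2\to0$.*

The quantity $\mathrm{tr}\,\Gamma^2$ is the sum of the squared two-time correlators of the centred errors. A fixed miscalibration counts as perfectly correlated, because $\Gamma$ is a matrix of raw second moments.

Theorem 3 supplies the converse left open in Ref. [4]. In this limit, a persistent spread requires persistent error correlations, and such correlations always produce a spread. Non-Gaussian statistics and gate dependence cannot conceal them. The mean has no such property. For errors $\delta_l=\pm\delta$, the quantity $\kappa_{11}$ is constant however the signs are correlated, so the mean is a pure exponential.

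If the $H_l$ are linear in a zero-mean Gaussian process, the averages can be evaluated. With $Z(s)=\det(1+2s\Gamma)^{-1/2}$,

$$
\mathbb EP_*=Z(1),\qquad
\mathbb EP_*^2=w_0Z(2)+w_1Z(\tfrac12)Z(\tfrac32)+w_2Z(1-\tfrac1d)Z(1+\tfrac1d). \tag{11}
$$

The first expression is a determinant formula of the type found by Fong and Merkel [6]. The second gives the fluctuations for any power spectrum.

For quasi-static Gaussian noise the eigenvalues are proportional to $J$, so $Z(s)$ is the mean $\bar P$ at length $sJ$. A qubit then obeys

$$
\mathbb EP^2(J)=\tfrac13\bar P(2J)+\tfrac23\bar P(J/2)\,\bar P(3J/2)+O(\epsilon+J\epsilon^3) \tag{12}
$$

for even $J$. This relation between spread and decay has no free parameters and holds for any gate compilation.

### Long sequences under quasi-static noise

Suppose now that $H_l(C)$ is independent of $l$ and linear in $m$ parameters that fluctuate from shot to shot. After discarding directions with $\hat H=0$ and changing variables linearly, we have $\kappa_{ij}=t\,u_i\cdot u_j$. Here $u\in\mathbb R^m$ has a fixed distribution and $t\propto J\epsilon^2$.

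**Theorem 4.** *If $u$ has a bounded density $p$, then as $t\to\infty$,*

$$
t^{m/4}P_*\ \longrightarrow\ \mathcal N\Big(0,\ \frac{\pi^{m/2}}{d^2-1}\int p(u)^2\,du\Big) \tag{13}
$$

*in distribution and in all moments. Under Eq. (2), the polarisation $P$ of the actual sequences has the same limit in distribution whenever $t\to\infty$ and $t^{m+1}\epsilon\to0$.*

For one noise parameter, the last condition is $\epsilon^{-2}\ll J\ll\epsilon^{-5/2}$. The skewed distribution of Ref. [4] is therefore a transient. It gives way to a symmetric one of width $\propto J^{-m/4}$, while the mean $\mathbb EP_*=\int p\,e^{-t|u|^2}du$ is only $O(J^{-m/2})$. Asymptotically, half of the sequences have survival probability below $1/d$, and no typical sequence follows the mean curve.

A fixed miscalibration behaves differently: Eq. (9) gives $\mathbb VP_*\to1/(d^2-1)$. Long sequences thus separate miscalibration from shot-to-shot fluctuation, although both have $\Gamma$ of rank one when $m=1$.

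### Detuning concurrent with gates

Ref. [4] uses the gamma scale $\frac23J\sigma^2(\frac12+\frac{\pi^2}{96})$ for a relative detuning $\delta$ of variance $\sigma^2$. To compare with it, compile each Clifford as at most one pulse followed by an instantaneous $z$ rotation. Sixteen gates use a $\pm\pi/2$ pulse about $x$ or $y$, four use a $\pi$ pulse about $x$, and the identity idles for the duration of a $\pi$ pulse.

The corresponding Pauli vectors of $H$ have squared lengths $\delta^2/2$, $\delta^2$ and $\pi^2\delta^2/4$. Their average over the 24 gates is $(\frac12+\frac{\pi^2}{96})\delta^2$, which reproduces the coefficient above.

Theorem 2 instead involves the centred error. In terms of Pauli vectors,

$$
\mathbb E_C|\hat H|^2=\mathbb E_C|H|^2+2A\cdot A',\qquad A'=\mathbb E_C\,CHC^\dagger .
$$

Averaging over the final $z$ rotation aligns $A'$ with $z$, and $A_z=A'_z=\delta(16+\pi)/48$. For this compilation the coefficient is therefore

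$$
\frac12+\frac{\pi^2}{96}+\frac{(16+\pi)^2}{1152}\approx0.921
$$

rather than $0.603$. The extra term comes from interference between adjacent gates, an effect known for the mean [8]. We have not refitted the data of Ref. [4].

## Discussion

The gamma law is the short-sequence, flat-spectrum case of a diffusion law that extends through the whole RB decay. For classical noise, the spread over sequences detects persistent correlations even when the mean is exactly exponential. It can be estimated by repeating each sequence and subtracting the binomial sampling variance, with no change to the gates.

Several restrictions remain. Errors must be weak per gate in the sense of Eq. (2). The noise is indexed by gate number, which excludes finite-bandwidth noise running in laboratory time across gates of unequal duration. Theorem 1 does not resolve the small residual spread, of relative size $J^{-1/2}$, present under white noise. Theorems 3 and 4 concern classical noise, and extending them to quantum environments is open. We have not addressed the gate-set tomography results of Ref. [4].

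## Methods

### Comparison with the diffusion (Theorem 1)

The proof combines a martingale–coboundary decomposition in the manner of Gordin [18] with Lindeberg's replacement method [19]. In this subsection and the next, $\lesssim$ and $O(\cdot)$ hide absolute constants.

We may assume that $\xi$ takes finitely many values. Conditional averaging over a finite partition preserves Eq. (2), by Jensen's inequality, and both expectations in Eq. (7) converge as the partition is refined. An operator now means a family $x(\xi)$, with norm $|x|=\langle\|x\|^4\rangle^{1/4}$. Write $\mathcal I(W)$ for Eq. (3) evaluated at $W$, and put $\eta=\epsilon/\sqrt\tau\le1$.

*Stability.* The function $\sqrt{\mathcal I(W)}$ is a seminorm of $W$, bounded by $\langle\|W\|^2\rangle^{1/2}$. The map $y\mapsto\varphi(y^2)$ is 2-Lipschitz. Replacing one unitary factor by another at root-mean-square distance $\delta$ therefore changes $\varphi(\mathcal I/\tau)$ by at most $2\delta/\sqrt\tau$.

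*Centring.* Insert $e^{iA_l}e^{-iA_l}$ before each gate. With $a=C^\dagger A_{l+1}C$, the Baker–Campbell–Hausdorff formula gives

$$
e^{-iA_{l+1}}\,Ce^{-i(H_l+h_l)}\,e^{iA_l}=Ce^{-i(\hat H_l+y_l)}+O\big((\epsilon_l+\epsilon_{l+1})^3\big),
$$

$$
y_l=h_l-\tfrac i2\big([a,H_l]-[a,A_l]-[H_l,A_l]\big).
$$

The remainder bound also holds for $\epsilon_l+\epsilon_{l+1}>1$, since two unitaries differ by at most 2. Discarding the remainders costs $O(J\eta^3)$. Discarding the unmatched end factors and the error of the inverting gate costs $O(\eta)$.

The products $K_l=C_l\cdots C_1$, $1\le l\le J$, are independent and uniform, and $K_0=1$. Up to a phase, the sequence has become $W_J$, where $W_0=1$ and

$$
W_l=e^{-i(X_l+Y_l)}W_{l-1},\qquad X_l=K_{l-1}^\dagger\hat H_l(C_l)K_{l-1},\qquad Y_l=K_{l-1}^\dagger y_l(C_l)K_{l-1}.
$$

Replace $K_0$ by a further independent uniform gate, and $C_1$ by $K_1K_0^\dagger$. This alters only the first factor and costs $O(\eta)$. For every $l$ we now have $|X_l|\lesssim\epsilon$, $|Y_l|\lesssim\epsilon^2$ and

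$$
\mathbb E[X_l\mid K_0,\dots,K_{l-1}]=0,\qquad \mathbb EY_l=\Lambda_l . \tag{14}
$$

The second identity holds because averaging over $K_{l-1}$ applies $\mathrm{tr}_{\rm sys}/d$, while $\mathbb E_Ca=0$ and $\mathbb E_C[H_l,A_l]=0$.

*The generator.* Define $\partial_xV(W)=\frac{d}{ds}V(e^{-isx}W)|_{s=0}$. The 2-design property gives

$$
\mathbb E_K\,K^\dagger\sigma_bK\otimes K^\dagger\sigma_{b'}K=\frac{\delta_{bb'}}{d^2-1}\sum_a\sigma_a\otimes\sigma_a .
$$

By Eq. (5), the generator of Eq. (6) during step $l$ is therefore

$$
\mathcal L_l=\frac1{2d^2}\sum_{a,\,\mu\in l}\partial_{\sigma_a\otimes v_\mu}^2+\partial_{\Lambda_l}=\mathbb E\big[\tfrac12\partial_{X_l}^2+\partial_{Y_l}\big]. \tag{15}
$$

*Derivative bounds.* Let $V_l(W)$ be the expectation of $\varphi(\mathcal I_*/\tau)$ when the diffusion starts from $W$ at time $l$. For $k\le4$ we claim that

$$
|\partial_{x_1}\cdots\partial_{x_k}V_l|\lesssim\tau^{-k/2}|x_1|\cdots|x_k| . \tag{16}
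$$

Condition on the future Brownian increments. The infidelity is then $I=\langle\mathrm{tr}(QW\rho W^\dagger)\rangle$ for some $0\le Q\le1$. Each derivative replaces $Q$ by a commutator, so Hölder's inequality bounds a derivative of order $n\le4$ by $2^n\prod|x_i|$. For $n=1$, the Cauchy–Schwarz inequality and $Q^2\le Q$ give the sharper bound $2\sqrt I\,|x|$.

In the chain rule for $\varphi(I/\tau)$, consider a term with $j$ differentiated factors of $I$, of which $j_1$ are first derivatives. Apart from $\prod|x_i|$ and a constant, it is bounded by

$$
(1+I/\tau)^{-j/2}\,\tau^{-j}I^{j_1/2}\le\tau^{-(2j-j_1)/2}\le\tau^{-k/2},
$$

since $2j-j_1\le k$ and $\tau\le1$. This proves Eq. (16).

*Replacement.* It remains to bound

$$
\mathbb EV_J(W_J)-V_0(1)=\sum_{l=1}^J\mathbb E\big[V_l(W_l)-V_{l-1}(W_{l-1})\big].
$$

We have $V_{l-1}=e^{\mathcal L_l}V_l$, and the semigroup contracts the supremum norm. Equations (15) and (16) give $|\mathcal L_l^2V_l|\lesssim\eta^4$, so $V_{l-1}=V_l+\mathcal L_lV_l+O(\eta^4)$. Taylor expansion of $V_l(W_l)$ then yields

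$$
V_l(W_l)-V_{l-1}(W_{l-1})=\partial_{X_l}V_l(W_{l-1})+\big(\tfrac12\partial_{X_l}^2+\partial_{Y_l}-\mathcal L_l\big)V_l(W_{l-1})+O(\eta^3).
$$

The first term has zero mean by Eq. (14). In the second, Eq. (16) allows us to replace $W_{l-1}$ by $W_{l-2}$ at a cost $O(\eta^3)$, with $W_{-1}=1$. The pair $(K_{l-1},C_l)$ is independent of $W_{l-2}$, so the resulting term has zero mean by Eq. (15). Summing over $l$ gives a total error $O(\eta+J\eta^3)$. ∎

### Small accumulated error (Theorem 2)

Let $G(s)$ be the integral of the Brownian term in the brackets of Eq. (6). Then $G(J)=d^{-1}\sum_{a,\mu} n_{a\mu}\,\sigma_a\otimes v_\mu$, with independent standard normal variables $n_{a\mu}$. In Itô form,

$$
dW=-i\,dG\,W-\big(\tfrac12\mathbb EX_l^2+i\Lambda_l\big)W\,ds .
$$

Fix $\xi$, let $\psi$ purify $\rho$, and put $R=\sum_{l\le J+1}\epsilon_l^2$. The Itô isometry gives

$$
\mathbb E\|(W(s)-1)\psi\|^2\lesssim\min(1,R+R^2)\lesssim R .
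$$

The vector $(W(J)-1+iG(J))\psi$ equals $-i\int dG\,(W-1)\psi$ plus a drift integral of norm $O(R)$. A second use of the isometry bounds its mean square by $O(R^2)$. Since $\langle R^2\rangle\lesssim\tau^2$ and $(1-M)\psi=0$,

$$
\mathbb E\big|\sqrt{\mathcal I_*}-\sqrt{\mathcal I_1}\big|\lesssim\tau,\qquad \mathcal I_1=\big\langle\|(1-M)G(J)\psi\|^2\big\rangle .
$$

For $j=1,\dots,d-1$, put $z_{j\mu}=d^{-1/2}\sum_an_{a\mu}(\sigma_a)_{j0}$. The identity

$$
\sum_a(\sigma_a)_{ij}(\sigma_a)_{kl}=d\,\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}
$$

shows that the $z_{j\mu}$ are independent standard circular complex Gaussians. Moreover $\mathcal I_1=d^{-1}\sum_jz_j^\dagger\Gamma z_j$, so diagonalising $\Gamma$ gives the law (8).

Replacing $\mathcal I_*$ by $\mathcal I_1$ changes $\mathbb E\varphi(\cdot/\tau)$ by $O(\sqrt\tau)=O(\epsilon\sqrt J)$. Theorem 1 contributes a further $O(J^{-1/2})$. ∎

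### Moments and variance (Theorem 3)

Work on the traceless matrices with the Hilbert–Schmidt inner product $(\cdot|\cdot)$. Let $r$ be the unit vector along $|0\rangle\langle0|-1/d$, so that $P_*=\langle(r|WrW^\dagger)\rangle$. The Hermitian maps $T_a=[\sigma_a,\cdot\,]/(\sqrt2\,d)$ satisfy $\sum_aT_a^2=1$.

As in Refs. [13, 15], we take $k$ copies, here with independent realisations $\xi_1,\dots,\xi_k$. Averaging Eq. (6) over the shared Brownian motions gives

$$
\mathbb EP_*^k=\big\langle(r^{\otimes k}|e^{-\mathcal H_J}\cdots e^{-\mathcal H_1}|r^{\otimes k})\big\rangle,\qquad
\mathcal H_l=\sum_{a,\,\mu\in l}\Big(\sum_{i=1}^kv_\mu(\xi_i)T_a^{(i)}\Big)^2. \tag{17}
$$

For $k=1$ this is the stated mean. For $k=2$ the $\mathcal H_l$ commute, and their sum is $\kappa_{11}+\kappa_{22}+\kappa_{12}\Omega$, where

$$
\Omega=2\sum_aT_a\otimes T_a=\sum_a\big(T_a^{(1)}+T_a^{(2)}\big)^2-2 .
$$

The operator $|00\rangle\langle00|$ lies in $\mathrm{End}(\mathrm{Sym}^2\mathbb C^d)$. This space is the sum of the trivial representation, the adjoint, and the representation with twice the adjoint highest weight. Their Casimir values in our normalisation are $0$, $1$ and $2+2/d$. The other terms in $r\otimes r$ are trivial or adjoint. Hence $r\otimes r$ is supported on the eigenvalues $-2$, $-1$ and $2/d$ of $\Omega$, with some weights $w_0,w_1,w_2$.

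The unique invariant unit vector is $\Phi=(d^2-1)^{-1/2}\sum_a\sigma_a\otimes\sigma_a/d$, which gives $w_0=1/(d^2-1)$. Normalisation gives $w_0+w_1+w_2=1$, and $(r|T_a|r)=0$ gives $2w_0+w_1=2w_2/d$. These equations fix the weights and prove Eq. (9).

For the bounds, note that $g(0)=g'(0)=0$ and $g''(0)=2/(d-1)$. Also

$$
g^{(n)}(0)=2^nw_0+w_1+(-2/d)^nw_2\ge0\qquad(n\ge1),
$$

because for odd $n$ this is at least $g'(0)$. Expand $g$ in Eq. (9); the series converges absolutely since $2|\kappa_{12}|\le\kappa_{11}+\kappa_{22}$. Every term is nonnegative, because

$$
\langle e^{-\kappa_{11}-\kappa_{22}}\kappa_{12}^n\rangle=\big\|\langle e^{-|v|^2}v^{\otimes n}\rangle\big\|^2 .
$$

Keeping only $n=2$ gives the lower bound in Eq. (10). Conversely, $g''(x)\le g''(0)e^{2|x|}$ implies $g(x)\le x^2e^{2|x|}/(d-1)$. The upper bound follows from $\langle\kappa_{12}^2\rangle=\mathrm{tr}\,\Gamma^2$.

For any $L>0$, splitting the noise average at $|v|^2=L$ gives, in Hilbert–Schmidt norm,

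$$
\|\Gamma\|_2\le e^L\|\tilde\Gamma\|_2+\langle|v|^4\rangle/L .
$$

Since $\langle|v|^4\rangle\lesssim(J\epsilon^2)^2$ is bounded, $\|\tilde\Gamma\|_2\to0$ implies $\|\Gamma\|_2\to0$. Theorem 1 gives $\mathbb VP-\mathbb VP_*\to0$, which proves the equivalence. ∎

For Gaussian noise, the vectors $v_\pm=(v(\xi_1)\pm v(\xi_2))/\sqrt2$ are independent copies of $v$, and

$$
\kappa_{11}+\kappa_{22}+\omega\kappa_{12}=(1+\tfrac\omega2)|v_+|^2+(1-\tfrac\omega2)|v_-|^2 .
$$

Taking $\omega=-2,-1,2/d$ and using $\langle e^{-s|v|^2}\rangle=Z(s)$ gives Eq. (11).

### Long sequences (Theorem 4)

Constants may now depend on $k$, $m$, $d$ and $p$. For quasi-static noise, Eq. (17) becomes

$$
\mathbb EP_*^k=\int(r^{\otimes k}|e^{-t\mathcal H}|r^{\otimes k})\prod_{i=1}^kp(u_i)\,du_i,\qquad
\mathcal H=\sum_{\alpha,a}\Big(\sum_iu_i^\alpha T_a^{(i)}\Big)^2 . \tag{18}
$$

Add an index $0$ with $u_0=0$ and $T_a^{(0)}=0$, and let $\Delta_i=\min_{j\ne i}|u_i-u_j|$.

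**Lemma.** *There is $c>0$, independent of the $u_j$, such that $\mathcal H\ge c\Delta_i^2$ for every $i\ge1$.*

*Proof.* Assume $\Delta_i>0$. Fix a unit vector $\chi$ and let $E=(\chi|\mathcal H|\chi)$. For a function $f$ on $\{0,\dots,k\}$, define

$$
T_a(f)=\sum_jf(j)T_a^{(j)},\qquad N(f)^2=\sum_a\|T_a(f)\chi\|^2 .
$$

Then $N$ is a seminorm, $E=\sum_\alpha N(u^\alpha)^2$ and $N(1_{\{i\}})=1$. Commutators span $\mathfrak{su}(d)$, so each $T_a(ff')$ is a fixed linear combination of the $[T_b(f),T_{b'}(f')]$. Therefore

$$
N(ff')\lesssim\|f\|_\infty N(f')+\|f'\|_\infty N(f). \tag{19}
$$

We construct shrinking sets $S\ni i$, each with a base point $b\in S\setminus\{i\}$, such that every component of $f=(u-u_b)1_S$ has $N\lesssim\sqrt E$. Begin with $S=\{0,\dots,k\}$ and $b=0$.

Given $S$ and $b$, put $w=\max|f|\ge\Delta_i$ and $x=f/w$. By Eq. (19), every polynomial in $x$ with bounded degree, bounded coefficients and no constant term has $N\lesssim\sqrt E/w$.

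Some component $x^\alpha$ has a range of length at least $m^{-1/2}$ on $S$, so its values have a gap of at least $1/(k\sqrt m)$. Let $S'\subsetneq S$ be the indices on the same side of the gap as $i$. Interpolate a smooth step across this gap at the values of $x^\alpha$. This gives a polynomial $q$ of degree at most $k$ with $q(x^\alpha)=1_{S'}$ on $S$. Its coefficients are bounded, because divided differences are bounded by derivatives of the step. Outside $S$ we have $x=0=x(b)$, so there $q(x^\alpha)=q(0)=1_{S'}(b)$.

If $S'=\{i\}$, then $q(0)=0$ and $q(x^\alpha)=1_{\{i\}}$ everywhere. Thus $1\lesssim\sqrt E/\Delta_i$, as required.

Otherwise choose $b'=b$ if $b\in S'$, and any $b'\in S'\setminus\{i\}$ if not. In both cases $x(b')q(0)=0$, so

$$
(u-u_{b'})1_{S'}=w\,(x-x(b'))\,q(x^\alpha)
$$

holds everywhere, and the polynomial on the right has no constant term. Its components have $N\lesssim\sqrt E$, so we may continue with $S'$ and $b'$. The construction ends within $k$ steps. ∎

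*Only pairings contribute.* By the lemma, the matrix element in Eq. (18) is at most $\exp(-c't\sum_i\Delta_i^2)$ in modulus. Join each $i\ge1$ to its nearest neighbour in $\{0,\dots,k\}$, and split the integral according to the resulting graph.

Suppose that $\ell$ components do not contain $0$. Each has at least two vertices, so $\ell\le k/2$. A spanning forest has $k-\ell$ edges. Integrate from the leaves, taking $0$ as the root of its own component. Each edge contributes $O(t^{-m/2})$ and each other root contributes 1. The total is $O(t^{-(k+1)m/4})$ unless the graph is a perfect pairing of $\{1,\dots,k\}$. In particular, the odd moments of $t^{m/4}P_*$ tend to zero.

*The contribution of a pairing.* For the pair $(i_n,j_n)$, write $u_{i_n}=y_n$ and $u_{j_n}=y_n+\zeta_n/\sqrt t$. The Jacobian is $t^{-km/4}$. For almost all $y$ the $y_n$ are distinct and nonzero, and the graph is then the given pairing for large $t$. In these variables,

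$$
t\mathcal H=\sum_{\alpha,a}\big(\sqrt t\,D_{\alpha a}+F_{\alpha a}\big)^2,\qquad
D_{\alpha a}=\sum_ny_n^\alpha\big(T_a^{(i_n)}+T_a^{(j_n)}\big),\qquad
F_{\alpha a}=\sum_n\zeta_n^\alpha T_a^{(j_n)} .
$$

At $\zeta=0$, the indicator of each pair is a polynomial in $u$ without constant term. By Eq. (19), a vector in the kernel of $\sum D_{\alpha a}^2$ is therefore invariant under $SU(d)$ acting on each pair separately. The kernel is thus spanned by $\chi_0=\Phi^{\otimes k/2}$.

It follows that all eigenvalues of $t\mathcal H$ except the lowest, $e_t$, diverge, and that its eigenvector $\chi_t$ tends to $\chi_0$. Since $D_{\alpha a}$ commutes with $F_{\alpha a}$ and annihilates $\chi_0$,

$$
e_t\,(\chi_t|\chi_0)=\Big(\chi_t\Big|\sum_{\alpha,a}F_{\alpha a}^2\Big|\chi_0\Big)\longrightarrow\sum_n|\zeta_n|^2 .
$$

Here we used $\sum_aT_a^2=1$ and $(\Phi|1\otimes T_a|\Phi)=0$. The matrix element in Eq. (18) consequently tends to $\prod_nw_0e^{-|\zeta_n|^2}$.

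The lemma supplies a Gaussian dominating function in $\zeta$. Boundedness of $p$ and continuity of translations in $L^1$ allow us to replace $p(y_n)p(y_n+\zeta_n/\sqrt t)$ by $p(y_n)^2$. Summing over pairings, we obtain for even $k$

$$
t^{km/4}\,\mathbb EP_*^k\longrightarrow(k-1)!!\,\Big(w_0\,\pi^{m/2}\int p^2\Big)^{k/2}.
$$

These are the moments of the Gaussian in Eq. (13), which is determined by its moments.

Finally, let $f$ be smooth and compactly supported. As a function of $\mathcal I\in[0,1]$, the quantity $f(t^{m/4}P)$ has its first four derivatives of size $O(t^m)$. Theorem 1 with $\tau=1$ bounds the difference between its expectations for $P$ and $P_*$ by $O(t^m(\epsilon+J\epsilon^3))=O(t^{m+1}\epsilon)$. ∎
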